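\documentclass[11pt,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,times}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{\noindent\textbf{Proof.}\enspace}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\Ms}[1]{\ensuremath{\mbox{\it St-Mat}_{#1}(P)}}
\newcommand{\Ts}[1]{\ensuremath{\mbox{\it St-Tre}_{#1}(P)}}

\title{Approximating the Stabbing Number of Matchings\\ within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect matching of a planar point set has (axis-parallel) stabbing number at most $k$ if no (axis-parallel) line meets more than $k$ of its segments. Fekete, L\"ubbecke, and Meijer proved that it is \NP-complete to decide whether axis-parallel stabbing number 5 can be achieved. They also conjectured that rounding a linear programming relaxation yields a constant-factor approximation. Such an approximation has since been found for spanning trees, but not for matchings.

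We lower the hardness threshold from 5 to 3, which is the smallest possible value unless $\mathcal P=\NP$. The proof works for points in general position, and it raises the inapproximability bound from $6/5$ to $4/3$. Our main result is a deterministic 45-approximation for both the general and the axis-parallel stabbing number of matchings. It rests on a decomposition of fractional perfect matchings into well-connected even pieces. For spanning trees we improve the best known factor from 10 to 6. Combined with the recently announced strong thin tree theorem, the decomposition also settles the non-bipartite version of the thin matching problem.
\end{abstract}

{\bf ACM Classification:} F.2.2.

{\bf AMS Classification:} 68Q17, 68U05, 68W25, 90C27.

{\bf Keywords:} Stabbing number, perfect matching, spanning tree, approximation algorithm, thin tree, thin matching.

\section{Introduction}

\paragraph{Objective Functions.}
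The quality of a geometric graph can be measured by the largest number of its edges that a single line can meet. This quantity, the \emph{stabbing number}, governs the cost of queries in range searching and ray shooting. Unlike total length, it is a maximum of many sums, and the classical algorithms for matchings and spanning trees do not minimize it.

Fekete, L\"ubbecke, and Meijer~\cite{flm} showed that both minimization problems are \NP-hard, and they proposed linear programs (LPs) for approximating them. Matchings cannot be handled by first computing a good tree. Take a set in general position whose spanning trees all have stabbing number $\Omega(\sqrt n)$, and replace every point by two very close ones. The lower bound for trees persists, but there is now a matching of stabbing number 2. An algorithm for matchings must therefore decide which parts of the point set to leave unconnected.

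\paragraph{Our Contributions.}
We strengthen the negative and the positive results of~\cite{flm} on matchings.
\begin{itemize}
\item We show that it is \NP-complete to decide whether there is a matching of axis-parallel stabbing number at most 3, even in general position (Theorem~\ref{thm:hard}). This excludes approximation factors below $4/3$. The values 1 and 2 can be decided in polynomial time (Theorem~\ref{thm:two}).
\item We give a polynomial-time 45-approximation for matchings of minimum general or axis-parallel stabbing number (Theorem~\ref{thm:main}). It needs no assumption on the position of the points, and it bounds the integrality gap of the matching LP of~\cite{flm} by 45. To our knowledge, no constant bound was known for either quantity.
\item We give a 6-approximation for spanning trees (Theorem~\ref{thm:tree}).
\item We reduce the non-bipartite thin matching problem to the thin tree problem, losing only a constant factor (Theorem~\ref{thm:thin}).
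\end{itemize}
The main new tool is Theorem~\ref{thm:dec}, which involves no geometry. It replaces a fractional perfect matching by disjoint, well-connected weighted graphs of even order, and increases no cut by more than a factor of $15/2$.

\paragraph{Related Work.}
Worst-case bounds on stabbing numbers go back to Chazelle and Welzl~\cite{cw}. The hardness proof for matchings in~\cite{flm} has threshold 5 and excludes factors below $6/5$. It depends on collinear points, and its authors ask for a proof in general position. They also show that their LPs have optimal solutions with planar support, and hence with one edge of constant weight.

For spanning trees, Har-Peled~\cite{hp} obtained the factor $O(\log n)$ in the plane, and Chekuri, Vondr\'ak, and Zenklusen~\cite{cvz} obtained $O(\log n/\log\log n)$. Oveis Gharan and Saberi~\cite[Appendix~A]{os} reached $10+o(1)$ by combining planar support with thin trees in planar graphs. Here an edge set is \emph{$\alpha$-thin} with respect to a weight vector if the number of its edges in any cut is at most $\alpha$ times the weight of that cut. For general graphs, Anari and Oveis Gharan~\cite{ao} proved that every fractional spanning tree admits a $\mathrm{poly}(\log\log n)$-thin tree. Recent preprints of OpenAI~\cite{oai} give a constant.

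Thin matchings were introduced, for bipartite graphs, by Anari, Charikar, and Ramakrishnan~\cite{acr}. The work closest to ours is by Haqi and Oveis Gharan~\cite{ho}. They show that every point of the perfect matching polytope, bipartite or not, admits an $O(\log n\log\log n)$-thin perfect matching, and they find an $O(\log^{3/2}n\log\log n)$-thin one in polynomial time. Through the LP of~\cite{flm}, these factors carry over to stabbing numbers. They ask whether the dependence on $n$ can be removed. They also show that edges outside the support are needed to achieve thinness $o(n)$; our rounding uses such edges as well.

\paragraph{This Paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:complex} determines the hardness threshold. Section~\ref{sec:LP} states the LPs, which are rounded in Section~\ref{sec:round}. Section~\ref{sec:conc} treats thin matchings and lists what remains open.

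\section{Preliminaries}
\label{sec:prelim}

Let $P$ be a set of $n$ points in the plane with rational coordinates. Edges are closed segments between points of $P$. All matchings are perfect, and $n$ is even whenever they are considered. As in~\cite{flm}, we write \Ms{} and \Ts{} for the minimum stabbing numbers of matchings and spanning trees, and \Ms{2} and \Ts{2} for their axis-parallel versions.

We identify edge sets with their incidence vectors. Let $z$ be a nonnegative weight vector on the pairs of a vertex set. For a subset $U$, let $d_z(U)$ be the weight of the edges with exactly one end in $U$. For a partition $\Pi$, let $z(\Pi)$ be the weight of the edges joining different parts. We use the standard inequalities
\begin{align}
d_z(U\cap W)+d_z(U\cup W)&\le d_z(U)+d_z(W),\label{eq:sub}\\
d_z(U\setminus W)+d_z(W\setminus U)&\le d_z(U)+d_z(W).\label{eq:posi}
\end{align}

For a line $\ell$, let $z(\ell)$ be the weight of the edges that meet $\ell$. Let $Z$ be the set of points on $\ell$, and let $A$ and $B$ be the sets of points in the two open halfplanes. Then
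\begin{equation}
2z(\ell)=d_z(A)+d_z(B)+\sum_{v\in Z}d_z(\{v\}),\label{eq:line}
\end{equation}
because the right-hand side counts each edge meeting $\ell$ twice and counts no other edge.

A \emph{test set} of $P$ is a singleton or the intersection of $P$ with an open halfplane. There are $O(n^2)$ test sets, and they can be listed in polynomial time. By~\eqref{eq:line}, if $d_F(U)\le\alpha\,d_z(U)$ for all test sets $U$, then $F(\ell)\le\alpha\,z(\ell)$ for all lines $\ell$. If $U$ is a test set of $P$ and $Q\subseteq P$, then $U\cap Q$ is a test set of $Q$.

\section{Complexity}
\label{sec:complex}

As in~\cite{flm}, we reduce from 3SAT and separate the gadgets by barriers. Our barriers rely on parity instead of collinearity, through the counting argument familiar from fault-free domino tilings~\cite{graham}.

\subsection{Stabbing Number Three}

\begin{theorem}
\label{thm:hard}
It is strongly \NP-complete to decide whether $\Ms{2}\le3$, even if no three points are collinear and no two points share a coordinate.
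\end{theorem}

\begin{proof}
Membership in \NP\ is clear. A point set with distinct coordinates has an $x$-order and a $y$-order. A \emph{gap} is a position between two consecutive points in one of these orders, and its \emph{load} is the number of matching edges passing over it. An axis-parallel line through a point $v$ meets exactly the edges over the adjacent gap on the side of $v$'s partner. Hence the axis-parallel stabbing number is the maximum load.

It suffices to construct the two orders. Indeed, we can then place the points one at a time. The point with ranks $(i,j)$ gets abscissa $i$ and an integer ordinate in $[jn^2,(j+1)n^2)$, chosen to avoid the fewer than $n^2$ lines spanned by earlier points.

\emph{The formula.}
Start from a 3SAT instance with three distinct variables per clause. For every variable $v$, replace the literals $v$ and $\bar v$ by new unnegated variables $t_v$ and $f_v$, and add the clause $(\bar t_v\vee\bar f_v)$. This does not affect satisfiability. Now every clause has two or three literals on distinct variables, and every variable has exactly one negative occurrence.

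\emph{Literals and clauses.}
Each occurrence $a$ of a literal gets four points. Write
\[
X(a)=a_1a_2a_3a_4,\qquad Y(a)=a_1a_3a_2a_4 .
\]
Each clause $c$ gets eight points $c_1,\dots,c_8$. We arrange these points into sequences called \emph{strips}. A clause $c$ with occurrences $a,a',a''$ gives the $x$-strip
\[
c_1c_2\;X(a)\;c_3c_4\;X(a')\;c_5c_6\;X(a'')\;c_7c_8 .
\]
If $c$ has only two literals, this strip ends after $c_6$, and $c_7c_8$ is a separate $x$-strip. Every clause also gives the $y$-strip
\[
c_1c_3c_5c_7\;c_2c_4c_6c_8 .
\]
A variable with negative occurrence $a$ and positive occurrences $b,b',\dots$ gives the $y$-strip
\[
a_1a_3\;Y(b)\,Y(b')\cdots\;a_2a_4 .
\]
A \emph{cell} is a nonempty intersection of an $x$-strip and a $y$-strip. It consists of the four points of one occurrence, or of eight, six, or two points of one clause. Thus all cells have even size.

\emph{Barriers.}
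A barrier has 48 points, one for each square of the board in Figure~\ref{fig:board}. Its $x$-order runs column by column. Within a column we first list the squares whose dominoes extend to the previous column. Next come the dominoes contained in the column, one after another, and last the squares whose dominoes extend to the next column. The $y$-order is defined in the same way from the rows. The twelve gaps between consecutive columns or rows are \emph{main gaps}. The other gaps within the barrier are \emph{minor gaps}. The dominoes form a matching of the barrier with all loads at most 2.

\begin{figure}[htb]
\centering
$\begin{array}{|cccccccc|}\hline
1&2&2&3&3&4&4&5\\
1&6&7&7&8&8&9&5\\
10&6&11&11&12&12&9&13\\
10&14&14&15&16&17&17&13\\
18&18&19&15&16&20&21&21\\
22&22&19&23&23&20&24&24\\\hline
\end{array}$
\caption{Equal numbers form a domino. Each of the twelve inner grid lines is crossed by exactly two dominoes.}
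\label{fig:board}
\end{figure}

After adding empty strips, we have $x$-strips $X_1,\dots,X_m$ and $y$-strips $Y_1,\dots,Y_m$. With barriers $G_1,\dots,G_{m-1}$, the two orders are
\[
X_1\,G_1\,X_2\cdots G_{m-1}\,X_m\qquad\text{and}\qquad Y_1\,G_1\,Y_2\cdots G_{m-1}\,Y_m .
\]

\emph{From an assignment to a matching.}
Match each barrier by its dominoes. In every clause $c$, choose one true occurrence, say the $j$-th. Match a chosen occurrence $a$ by $a_1a_2,\,a_3a_4$, and any other occurrence $a$ by $a_1a_3,\,a_2a_4$. Match the points of $c$ by $c_{2j-1}c_{2j+1}$, by $c_{2j}c_{2j+2}$, and by $c_{2i-1}c_{2i}$ for $i\notin\{j,j+1\}$.

No edge leaves its strips. In an $x$-strip, the clause edges alone cause load at most 2, and the only occurrence they pass over is the chosen one. That occurrence adds at most 1, and each other occurrence causes load at most 2. In the $y$-strip of a clause, the middle gap has load 2, and every other gap has at most three points of the strip on one side.

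Finally, consider the $y$-strip of a variable. If the negative occurrence is chosen, it contributes at most 2. In that case no positive occurrence is chosen, so these add at most 1. If the negative occurrence is not chosen, its edges pass over no other point, and all loads are at most 2. So the maximum load is at most 3.

\emph{From a matching to an assignment.}
Suppose that $\Ms{2}\le 3$. Call a matching \emph{admissible} if all gaps other than minor gaps have load at most 3. Choose an admissible matching $M$ with the fewest edges that leave some barrier.

Fix a barrier $G$. Its main gaps divide the plane into 48 boxes, each containing one point of $G$. All other points lie in the four corner boxes, which receive whole cells and whole barriers. So every box contains an odd number of points. Each main gap has an even number of boxes on either side, so its load is even and hence at most 2. The main gaps therefore have total load at most 24. On the other hand, each of the 48 boxes is left by an edge. It follows that each box is left by exactly one edge, and that this edge passes over exactly one main gap. In particular, no edge joins two different corner boxes.

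Suppose that an edge leaves $G$. Let $K$ be the corner box containing its end outside $G$, and let $g$ be the point of $G$ in $K$. The other points of $K$ form an even set, which is thus left by at least two edges. The only candidates are the edge at $g$ and the edge leaving $K$. So these are distinct edges $qg$ and $q'h$, where $q,q'\in K\setminus\{g\}$ and $h\in G$. Replace them by $qq'$ and $gh$. The loads of the main gaps of $G$ do not change. Any gap not within $G$ has $g$ and $h$ on the same side, so its load does not increase. The new matching is admissible and has fewer edges leaving barriers, a contradiction.

Thus no edge leaves a barrier or passes over one, and every cell is matched within itself. Call an occurrence $a$ \emph{active} if $a_1a_2,a_3a_4\in M$. If $a$ is not active, both of its edges pass over the middle gap of $X(a)$.

Suppose that a clause $c$ has no active occurrence. For $j=1,2,3$, the number of edges between $\{c_1,\dots,c_{2j}\}$ and $\{c_{2j+1},\dots,c_8\}$ is even. These edges pass over the middle gap of the $j$-th occurrence, so there is at most one of them, and hence none. (If there is no third occurrence, the same conclusion holds because $\{c_7,c_8\}$ is a cell.) So $M$ contains $c_1c_2$, $c_3c_4$, $c_5c_6$, and $c_7c_8$. The middle gap of the $y$-strip of $c$ then has load 4, which is impossible.

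If the negative occurrence $a$ and a positive occurrence $b$ of one variable were both active, the middle gap of $Y(b)$ would have load 4. So all active occurrences can be made true simultaneously, and this satisfies the formula.
\end{proof}

\begin{cor}
Unless $\mathcal P=\NP$, no polynomial-time algorithm approximates \Ms{2} within a factor smaller than $4/3$, even in general position.
\end{cor}

\subsection{Smaller Stabbing Numbers}

The value 3 cannot be lowered. For general lines, the counterpart of the next theorem is stated in~\cite{flm}.

\begin{theorem}
\label{thm:two}
For $k\le2$ and arbitrary $P$, one can decide in polynomial time whether $\Ms{2}\le k$.
\end{theorem}

\begin{proof}
Only the at most $2n$ axis-parallel lines through points of $P$ matter. For each such line $\ell$, we give a linear inequality that holds for all matchings $M$ and is tight if and only if $M(\ell)\le k$. One minimum-weight matching computation~\cite{edmonds} then decides whether the sum of these inequalities can be tight.

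For $k=1$, take $M(\ell)\ge1$. For $k=2$, equation~\eqref{eq:line} reads $2M(\ell)=d_M(A)+d_M(B)+|Z|$, and there are three cases.
\begin{itemize}
\item If $|Z|\ge3$, or if $|Z|=2$ and $|A|,|B|$ are odd, take $M(\ell)\ge2$.
\item If $|Z|=1$, we may assume that $|A|$ is odd. Then $d_M(A)$ is odd and $d_M(A)\le M(\ell)\le d_M(A)+1$. Take $d_M(A)\ge1$.
\item If $|Z|=2$ and $|A|,|B|$ are even, then $M(\ell)\le 2$ forces one of the even numbers $d_M(A),d_M(B)$ to vanish. So $M(\ell)\le2$ holds exactly when no edge joins $A$ to $B$. Take the inequality saying that the number of such edges is nonnegative.
\end{itemize}
\end{proof}

\section{Linear Programs for Minimum Stabbing Number}
\label{sec:LP}

Let $\mathcal L$ be the set of all lines, or the set of all axis-parallel lines. By~\eqref{eq:line}, it gives rise to only polynomially many different constraints in the following programs.

\subsection{Perfect Matchings}

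We use the relaxation of~\cite{flm}:
\begin{equation}
\begin{aligned}
\text{minimize } k\quad\text{s.t.}\quad
d_x(\{v\})&=1&&\forall\,v\in P,\\
d_x(U)&\ge1&&\forall\,U\subseteq P,\ |U|\text{ odd},\\
x(\ell)&\le k&&\forall\,\ell\in\mathcal L,\\
x&\ge0 .
\end{aligned}
\label{lp:match}
\end{equation}
It can be solved in polynomial time~\cite{gls,pr}. By Edmonds' theorem~\cite{edmonds}, every feasible $x$ is a convex combination of matchings; we call such a vector a \emph{fractional matching}. A representation by polynomially many matchings, with rational coefficients, can be computed in polynomial time~\cite{gls}.

\subsection{Spanning Trees}

For trees we replace the cut constraints of~\cite{flm} by partition constraints:
\begin{equation}
\begin{aligned}
\text{minimize } k\quad\text{s.t.}\quad
x(\Pi)&\ge|\Pi|-1&&\forall\text{ partitions }\Pi\text{ of }P,\\
x(\ell)&\le k&&\forall\,\ell\in\mathcal L,\\
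x&\ge0 .
\end{aligned}
\label{lp:tree}
\end{equation}
Every spanning tree satisfies the partition constraints. For $x\ge0$, a partition minimizing $x(\Pi)-|\Pi|$ can be found in polynomial time~\cite{cunningham}. So this program, too, is solvable in polynomial time by the ellipsoid method~\cite{gls}.

Matchings will lead to a slightly weaker condition. We call a vector $y\ge0$ on the pairs of a set $Q$ \emph{well connected} if
\begin{equation}
y(\Pi)\ge|\Pi|-\tfrac32\qquad\text{for every partition $\Pi$ of $Q$.}\label{eq:well}
\end{equation}
The partition with a single part always satisfies~\eqref{eq:well}, and the same separation algorithm applies.

\section{Rounding}
\label{sec:round}

We first round well-connected vectors to trees. We then reduce matchings to this case.

\subsection{Spanning Trees}

The first lemma carries the uncrossing step of~\cite{flm} over to partition constraints.

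\begin{lemma}
\label{lem:planar}
Let $y$ be well connected on a planar point set $Q$. In polynomial time one can find a well-connected vector $z$ on $Q$ whose support is a planar graph, such that $d_z(U)\le d_y(U)$ for all test sets $U$ of $Q$.
\end{lemma}

\begin{proof}
Test sets remain test sets under a small perturbation, so we may assume that no three points are collinear. Explicitly, move the $i$-th point by $\eta\,(i,i^2)$. Each triple is collinear for at most two values of $\eta$, so a suitable $\eta$ of polynomial size is easily found.

Minimize $\sum_U d_z(U)$, summed over all test sets, among the well-connected vectors $z$ that satisfy $d_z(U)\le d_y(U)$ for all test sets. This LP is feasible, bounded, and solvable in polynomial time. Suppose that the support of an optimal $z$ contains crossing edges $v_1v_3$ and $v_2v_4$. They are the diagonals of a convex quadrilateral $v_1v_2v_3v_4$. Subtract a small $\eps>0$ from both diagonals. Obtain $z'$ by adding $\eps$ to $v_1v_2$ and $v_3v_4$, and obtain $z''$ by adding $\eps$ to $v_1v_4$ and $v_2v_3$ instead.

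The value $d(U)$ changes only if $U$ contains exactly two of the four points. For a test set these two are consecutive, so $d(U)$ does not increase. In each of the two cases, some line separates the two sides that gain weight, and the corresponding value decreases. By optimality, neither $z'$ nor $z''$ is well connected. For small $\eps$, there are thus partitions $\Pi'$ and $\Pi''$ for which $z$ satisfies~\eqref{eq:well} with equality, while $z'(\Pi')<z(\Pi')$ and $z''(\Pi'')<z(\Pi'')$.

The first inequality says that more of the sides $v_1v_2,v_3v_4$ than of the diagonals lie within parts of $\Pi'$. If a diagonal lay within a part, then so would both sides. All four points would then share a part, and the two counts would be equal. Hence $\Pi'$ separates the ends of both diagonals, and has $v_1v_2$ or $v_3v_4$ within a part. Likewise, $\Pi''$ separates the ends of both diagonals, and has $v_1v_4$ or $v_2v_3$ within a part.

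Let $\Pi_\wedge$ be the coarsest common refinement of $\Pi'$ and $\Pi''$, and let $\Pi_\vee$ be their finest common coarsening. The two sides just found are adjacent, so one diagonal lies within a part of $\Pi_\vee$. Every edge contributes at most as much to $z(\Pi_\wedge)+z(\Pi_\vee)$ as to $z(\Pi')+z(\Pi'')$, and this diagonal contributes strictly less. Therefore
\[
z(\Pi_\wedge)+z(\Pi_\vee)<|\Pi'|+|\Pi''|-3\le|\Pi_\wedge|+|\Pi_\vee|-3 .
\]
The last step holds because the bipartite intersection graph of $\Pi'$ and $\Pi''$ has $|\Pi'|+|\Pi''|$ vertices, $|\Pi_\wedge|$ edges, and $|\Pi_\vee|$ components. This contradicts~\eqref{eq:well}.
\end{proof}

The procedure in the next proof is that of Oveis Gharan and Saberi~\cite{os}. They find long threads by a girth argument. We find longer ones by averaging, as in the heavy-edge bound for trees in~\cite{flm}.

\begin{lemma}
\label{lem:thin}
Let $z$ be well connected on $Q$, with planar support. In polynomial time one can find a spanning tree $T$ of $Q$ with $d_T(U)\le6\,d_z(U)$ for all $U\subseteq Q$.
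\end{lemma}

\begin{proof}
The support $G$ is connected by~\eqref{eq:well}. Embed it in the plane, and regard its dual $G^*$ as a metric graph in which the edge dual to $e$ has length $z_e$. If a subgraph $H$ of $G^*$ has $f$ faces, these partition $Q$ into $f$ nonempty parts. Every edge of $G$ between different parts is dual to an edge of $H$. So $H$ has length at least $f-3/2$. In particular, every cycle has length at least $1/2$.

Start with $H=G^*$ and repeat the following steps. Delete vertices of degree at most one for as long as there are any, and stop if $H$ becomes empty. Otherwise the edges of $H$ split into \emph{threads}, that is, maximal paths, possibly closed, whose inner vertices have degree two. A component that is a cycle counts as one closed thread with an arbitrary base vertex. Choose a thread of length at least $1/3$, \emph{mark} its midpoint, \emph{select} one of its edges containing the mark, and delete the interior of the thread.

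Such a thread always exists. This is clear if some component is a cycle. Otherwise, suppressing the vertices of degree two gives a plane multigraph of minimum degree at least three. If it has $t$ edges, it has at most $2t/3$ vertices, and by Euler's formula at least $t/3+2$ faces. So the $t$ threads have total length greater than $t/3$.

Every cycle of $G^*$ contains a selected edge. Indeed, the first deletion that affects the cycle is the deletion of a thread, and the cycle contains that whole thread.

Next we show that any two marks are at distance at least $1/6$ in $G^*$. Let $\gamma$ be a shortest path between a closest pair of marks $\mu,\mu'$, with $\mu$ chosen first. It is simple and has no mark in its interior. Each deletion before the choice of $\mu$ removes an isolated vertex, a leaf with its edge, or the interior of a thread, and the removed set contains neither $\mu$ nor $\mu'$. While $\gamma$ lies in $H$, it can meet such a set only by traversing a whole thread, including its mark. Hence $\gamma$ still lies in $H$ when $\mu$ is chosen. As $\mu'$ is not interior to the thread of $\mu$, the path $\gamma$ contains half of that thread, and has length at least $1/6$.

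Consequently, a cycle with $r\ge2$ selected edges has length at least $r/6$. This also holds for $r=1$, since all cycles have length at least $1/2$. Let $F$ be the set of edges of $G$ dual to selected edges. Each nontrivial cut of $G$ is dual to a nonempty edge-disjoint union of cycles. So $F$ meets every such cut, and $d_F(U)\le6\,d_z(U)$ for all $U$. Take any spanning tree $T\subseteq F$.
\end{proof}

\begin{theorem}
\label{thm:tree}
There is a polynomial-time 6-approximation for \Ts{} and for \Ts{2}.
\end{theorem}

\begin{proof}
An optimal solution $x$ of~\eqref{lp:tree} is well connected. Lemmas~\ref{lem:planar} and~\ref{lem:thin} give a tree $T$ with $d_T(U)\le6\,d_x(U)$ for all test sets. By~\eqref{eq:line}, we have $T(\ell)\le6\,x(\ell)$ for every line.
\end{proof}

\subsection{Perfect Matchings}

A fractional matching need not be well connected. We will repeatedly remove a minimal set with a small cut, and reconnect the edges that entered it. A similar step appears in work on packing Steiner forests by Chekuri and Shepherd~\cite{cs} and Lau~\cite{lau}. The difficulty here is that a reconnected edge may be reused in many later rounds, so one cut could be charged many times. We avoid this by charging a cut only for the amount by which its weight drops. The cuts of the removed set that guarantee too small a drop turn out to form a chain of even sets, and we do not cross them at all.

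Let $x$ be a fractional matching on a nonempty set $V$, given as a convex combination $\sum_j\lambda_jM_j$. Write $d=d_x$. Let $S\subseteq V$ be an inclusionwise minimal nonempty set with
\[
s:=d(S)<\tfrac45 .
\]
Such a set exists because $d(V)=0$. Odd sets have $d\ge1$, so $|S|$ is even. By minimality,
\begin{equation}
d(A)\ge\tfrac45\qquad\text{for all }\emptyset\ne A\subsetneq S.\label{eq:min}
\end{equation}
Define the \emph{gain} of a set $A\subseteq S$ by
\[
g(A)=\max\{d(A),\,d(S\setminus A)\}-s .
\]
It is zero for $A\in\{\emptyset,S\}$ and positive otherwise.

\begin{lemma}
\label{lem:remove}
There is a fractional matching $x'=\sum_j\lambda_jM'_j$ on $V\setminus S$ such that
\[
d_{x'}(U\setminus S)\le d(U)-g(U\cap S)\qquad\text{for all }U\subseteq V.
\]
\end{lemma}

\begin{proof}
Since $|S|$ is even, $M_j$ matches an even number of vertices of $V\setminus S$ into $S$. Obtain $M_j'$ by deleting $S$ and pairing these vertices arbitrarily.

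Let $W=U\setminus S$ and $W'=V\setminus(U\cup S)$. The number of new edges between $W$ and $W'$ is at most the number of edges of $M_j$ between $W$ and $S$. Hence $d_{M_j'}(W)\le d_{M_j}(W)$. By symmetry, $d_{M_j'}(W)\le d_{M_j}(W')=d_{M_j}(U\cup S)$. Averaging over $j$ and applying \eqref{eq:posi} and~\eqref{eq:sub}, we get
\begin{align*}
d_{x'}(W)&\le d(U\setminus S)\le d(U)+s-d(S\setminus U),\\
d_{x'}(W)&\le d(U\cup S)\le d(U)+s-d(S\cap U).
\end{align*}
The smaller of the two bounds is the one claimed.
\end{proof}

Let $w(A)$ be the $x$-weight of the edges between $A$ and $S\setminus A$. Then
\begin{equation}
w(A)=\tfrac12\bigl(d(A)+d(S\setminus A)-s\bigr)\le g(A)+\tfrac s2<g(A)+\tfrac25 .\label{eq:w}
\end{equation}
Call a set $A$ with $\emptyset\ne A\subsetneq S$ \emph{light} if $g(A)<1/5$. If $A$ is light, then so is $S\setminus A$, and $w(A)<3/5$. Moreover $d(A)<s+1/5<1$, so light sets have even size.

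\begin{lemma}
\label{lem:chain}
There is a chain $\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_m=S$ such that the light sets are exactly $A_1,\dots,A_{m-1}$ and their complements in $S$.
\end{lemma}

\begin{proof}
We first show that no two sets $A,A'\subseteq S$ with $w(A),w(A')<3/5$ \emph{cross}, that is, divide $S$ into four nonempty parts. If they did, the values of $d$ on the four parts would sum to at least $16/5$ by~\eqref{eq:min}. But this sum is at most $s+2w(A)+2w(A')<16/5$.

Second, no three light sets are pairwise disjoint. The weight between a light set $A$ and $V\setminus S$ is
\[
d(A)-w(A)=\tfrac12\bigl(d(A)-(d(S\setminus A)-s)\bigr)>\tfrac12\bigl(\tfrac45-\tfrac15\bigr)=\tfrac3{10},
\]
so three disjoint light sets would give $s>9/10$.

If there is no light set, take $m=1$. Otherwise let $L$ be a minimal light set, and fix $v\in L$. Every light set $A$ containing $v$ contains $L$. If not, then $A$ and $L$ are incomparable by minimality. They intersect and do not cross, so $A\cup L=S$. But then $S\setminus A$ is a light proper subset of $L$, which is impossible.

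Now suppose that two light sets $A,A'$ containing $v$ are incomparable. Again $A\cup A'=S$, so $L$, $S\setminus A$, and $S\setminus A'$ are pairwise disjoint light sets, a contradiction. Hence the light sets containing $v$ form a chain. The remaining light sets are their complements.
\end{proof}

The sets $B_i=A_i\setminus A_{i-1}$, for $1\le i\le m$, are the \emph{blocks} of $S$. They have even size. Let $y_i$ be the restriction of $\frac52x$ to the pairs within $B_i$.

\begin{lemma}
\label{lem:blocks}
Each $y_i$ is well connected on $B_i$, and
\[
\sum_{i=1}^m d_{y_i}(A\cap B_i)\le\tfrac{15}2\,g(A)\qquad\text{for all }A\subseteq S.
\]
\end{lemma}

\begin{proof}
Each of $A_i$ and $S\setminus A_{i-1}$ is light or equal to $S$. Their union is $S$ and their intersection is $B_i$. So~\eqref{eq:sub} gives
\[
d(B_i)<2\bigl(s+\tfrac15\bigr)-s<\tfrac65 .
\]
Let $\Pi$ be a partition of $B_i$ into at least two parts. Each part satisfies~\eqref{eq:min}, and therefore
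\[
y_i(\Pi)=\tfrac52\cdot\tfrac12\Bigl(\sum_{R\in\Pi}d(R)-d(B_i)\Bigr)\ge\tfrac54\bigl(\tfrac45|\Pi|-\tfrac65\bigr)=|\Pi|-\tfrac32 .
\]

If $A$ is light, empty, or equal to $S$, then it is a union of blocks, and the sum in the statement is zero. In all other cases $g(A)\ge1/5$, so $w(A)\le3g(A)$ by~\eqref{eq:w}. The sum is at most $\frac52w(A)$, which proves the bound.
\end{proof}

\begin{theorem}
\label{thm:dec}
Let $x$ be a fractional matching on $V$. There are a partition $\mathcal B$ of $V$ into sets of even size and a well-connected vector $y_B$ on each $B\in\mathcal B$ such that
\[
\sum_{B\in\mathcal B}d_{y_B}(U\cap B)\le\tfrac{15}2\,d_x(U)\qquad\text{for all }U\subseteq V.
\]
For rational $x$, they can be found in polynomial time.
\end{theorem}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Take the blocks of $S$, together with the partition of $V\setminus S$ obtained by induction from $x'$. By Lemmas~\ref{lem:blocks} and~\ref{lem:remove}, the sum is at most
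\[
\tfrac{15}2\,g(U\cap S)+\tfrac{15}2\,d_{x'}(U\setminus S)\le\tfrac{15}2\,d_x(U).
\]

There are at most $|V|/2$ rounds. The coefficients $\lambda_j$ never change, so all numbers keep polynomial size. To find $S$, start with $S=V$. For all distinct $u,v\in S$, compute a minimum cut separating $u$ from $\{v\}\cup(V\setminus S)$. If one of these cuts has weight below $4/5$, replace $S$ by the side containing $u$, and repeat.

To find the light sets, list all $A\subseteq S$ with $w(A)<3/5$ and compute their gains. We saw that no two of these sets cross, so there are $O(|S|)$ of them. They can be listed by fixing the membership of one vertex after another, since a minimum cut computation within $S$ tells whether a partial choice can be completed.
\end{proof}

The last ingredient is the usual shortcutting of a tree.

\begin{lemma}
\label{lem:short}
From a spanning tree $T$ of a set $B$ of even size, one can find in polynomial time a matching $M$ of $B$ with $d_M(U)\le d_T(U)$ for all $U\subseteq B$.
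\end{lemma}

\begin{proof}
Let $J$ consist of the edges of $T$ whose removal leaves two odd components. Every vertex $v$ has odd degree in $J$, because the components of $T-v$ have odd total size. So $J$ splits into edge-disjoint paths such that each vertex is an end of exactly one path. Match the two ends of each path. A cut that separates the two ends contains an edge of the path.
\end{proof}

\begin{theorem}
\label{thm:main}
Given a rational fractional matching $x$ on a planar point set $P$, one can find in deterministic polynomial time a matching $M$ with $M(\ell)\le45\,x(\ell)$ for every line $\ell$. In particular, there is a polynomial-time 45-approximation for \Ms{} and for \Ms{2}, and the integrality gap of~\eqref{lp:match} is at most 45.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:dec}. For each $B\in\mathcal B$, Lemmas~\ref{lem:planar}, \ref{lem:thin}, and~\ref{lem:short} turn $y_B$ into a matching $M_B$ of $B$ with $d_{M_B}\le6\,d_{y_B}$ on all test sets of $B$. Let $M$ be the union of these matchings. For every test set $U$ of $P$,
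\[
d_M(U)=\sum_{B\in\mathcal B}d_{M_B}(U\cap B)\le6\sum_{B\in\mathcal B}d_{y_B}(U\cap B)\le45\,d_x(U).
\]
The bound for lines follows from~\eqref{eq:line}. For the remaining claims, let $x$ be an optimal solution of~\eqref{lp:match}.
\end{proof}

\section{Notes and Conclusion}
\label{sec:conc}

Geometry entered Theorem~\ref{thm:main} only in the construction of the trees. Other thin tree theorems can take its place. The preprints~\cite{oai} give the following statement for an absolute constant $C$.
\begin{quote}
$(*)$ Every $k$-edge-connected loopless multigraph has a spanning tree containing at most a $C/k$ fraction of the edges of each cut. Such a tree can be found in deterministic polynomial time, even if multiplicities are encoded in binary.
\end{quote}
None of the preceding results depends on $(*)$.

\begin{theorem}
\label{thm:thin}
Given $(*)$, every rational fractional matching $x$ on a finite set $V$ admits a matching $M$ of $V$, not necessarily within the support of $x$, with $d_M(U)\le15\,C\,d_x(U)$ for all $U\subseteq V$. It can be found in polynomial time.
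\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:dec}. By~\eqref{eq:well}, every nontrivial cut of $y_B$ has weight at least $1/2$. If $N$ is an even common denominator of its entries, then $Ny_B$ is an $(N/2)$-edge-connected multigraph. So $(*)$ gives a spanning tree $T_B$ of $B$ with $d_{T_B}\le2C\,d_{y_B}$. Apply Lemma~\ref{lem:short} and sum over $B$.
\end{proof}

This replaces the bound $O(\log n\log\log n)$ of~\cite{ho} by a constant in the non-bipartite case. Using~\cite{ao} instead of $(*)$, the same proof gives the existence of a $\mathrm{poly}(\log\log n)$-thin matching. Equation~\eqref{eq:line} holds for hyperplanes as well, so Theorem~\ref{thm:thin} also yields a $15C$-approximation for the stabbing number of matchings in every fixed dimension.

Several questions remain open. For \Ms{2}, the best achievable factor lies between $4/3$ and 45, unless $\mathcal P=\NP$. Our hardness proof covers only axis-parallel lines, and it does not settle the complexity of \Ms{} in general position. The shortcutting in Lemma~\ref{lem:short} does not respect a bipartition, so we obtain no bound for the bipartite question of~\cite{acr}. Finally, our algorithm differs from the iterated rounding scheme proposed in~\cite{flm}, and we do not know whether that scheme also achieves a constant factor.

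\end{document}
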